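\documentclass[preprint,amsmath,amssymb,aps,pra]{revtex4-1}
\newcommand*{\la}{\langle}
\newcommand*{\ra}{\rangle}
\newcommand*{\Jv}{J_{\rm var}}
\newcommand*{\Js}{J_{\rm surf}}
\newcommand*{\cE}{\mathcal E}
\newcommand*{\cL}{\mathcal L}
\newcommand*{\cF}{\mathcal F}
\newcommand*{\stm}[2]{\medskip\noindent\textbf{#1.} \emph{#2}\medskip}

\begin{document}

\title{Exact asymptotics of the exchange splitting energy of diatomic
molecular ions from finite orders of the polarization expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The exchange splitting energy $J$ of a homonuclear diatomic ion is determined
from finitely many Rayleigh-Schr\"odinger (polarization) corrections to the
wave function. For H$_2^+$, the volume integral formula of symmetry-adapted
perturbation theory is known to give only four correct terms of the large-$R$
expansion of $J$, even when the polarization series is summed to infinite
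order. We prove that exactly $2n$ terms are correct if the corrections through
order $n$ are exponentiated, cut off at a radius slightly below $R$, and
inserted in the variational volume integral formula. The first error is found
in closed form. With the same function the surface integral formula gives
exactly $n$ terms. The proof does not use separation of variables and covers
one electron in the field of two identical cores with Coulomb tails. For
many-electron ions such as He$_2^+$, with all electrons active, we prove that
an explicitly weighted sum of the first $n$ corrections gives $J$ with the error
$O(R^{q_0-n/2}e^{-\kappa R})$, where $\kappa^2/2$ is the atomic ionization energy
and $q_0$ is independent of $n$. Every inverse power of $R$ is thus reached at a
finite order.
\end{abstract}

\maketitle

\section{Introduction}

The exchange energy measures how fast an electron tunnels between two atomic
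centers, and it controls resonant charge transfer as well as the long-range
part of chemical binding. For a homonuclear diatomic ion it is defined as
\begin{equation}
 J=\tfrac12(E_g-E_u),
\end{equation}
where $E_g$ and $E_u$ are the energies of the \emph{gerade} and \emph{ungerade}
states with a common dissociation limit. Atomic units are used.

Methods of calculating $J$ are usually tested on H$_2^+$. For this ion,
separation of variables gives the complete expansion in the internuclear
distance $R$ \cite{Cizek,Graffi},
\begin{equation}\label{jk}
 J\sim 2Re^{-R-1}\,(j_0+j_1R^{-1}+j_2R^{-2}+\cdots),
\end{equation}
with $j_0=-1$, $j_1=-1/2$, $j_2=25/8$. The leading term comes from the surface
integral method of Firsov, Holstein and Herring
\cite{Firsov,Holstein,Herring}. Bardsley \emph{et al.} \cite{Bardsley} obtained
$j_1$ by writing the localized wave function as an exponential. Scott
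\emph{et al.} \cite{Scott04} and Burrows \emph{et al.} \cite{Burrows} developed
the method further for ions with one active electron.

Symmetry-adapted perturbation theory (SAPT) starts instead from the ordinary
Rayleigh-Schr\"odinger series, called in this context the polarization
expansion. Whitton and Byers Brown \cite{Whitton} observed that infinitely many
of its terms contribute already to $j_0$. Tang \emph{et al.} \cite{Tang} summed
these contributions, and Scott \emph{et al.} \cite{Scott91} identified the sum
with the Holstein-Herring function.

Gniewek and Jeziorski \cite{GJ14} applied the volume integral formula of SAPT
to the higher coefficients. With the converged Hirschfelder-Silbey function
they reproduced the $j_k$ numerically. With the infinite-order polarization
function only $j_0,\dots,j_3$ were correct, the relative error being
$67/(8R^4)$. The same authors then recommended a variational volume formula
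\cite{GJ15}. When it is evaluated with the multipole expansion of the wave
function, convergence was proved for $j_0$ \cite{GJ16a} and observed
numerically for higher $j_k$ \cite{GJ15}. When it is evaluated with the
truncated polarization series, the error of $j_0$ decreases factorially with
the order but does not vanish \cite{GJ16b}. In none of these schemes is a
coefficient exact at a finite order, and all these results concern H$_2^+$.

In this paper we show that infinite order is unnecessary. For H$_2^+$, and for
nonseparable ions with one active electron, the corrections through order $n$
give exactly $2n$ terms (Theorem~1). Third order therefore already surpasses
the infinite-order result of Ref.~\cite{GJ14}. For many-electron ions any
prescribed power accuracy is reached at a finite order (Theorem~2). We borrow
the variational formula from Ref.~\cite{GJ15}, the exponential form from
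Ref.~\cite{Bardsley} and from logarithmic perturbation theory \cite{Aharonov},
and the similarity transformation behind Theorem~2 from the transcorrelated
method \cite{Boys}. The new results are the two error laws and their proofs.

Section~\ref{s2} specifies the systems and the formulas for $J$.
Section~\ref{s3} defines two approximations to the primitive function and
states the theorems. Section~\ref{s4} collects the estimates common to both
proofs. The proofs and the application to H$_2^+$ occupy Section~\ref{s5}, and
Section~\ref{s6} contains the conclusions.

\section{\label{s2}Exchange energy and the variational volume integral}

Nucleus $a$ is at the origin and nucleus $b$ on the positive $z$ axis. The
operator $P$ reflects all electrons in the median plane $M$. The ion has $2N-1$
electrons. In zeroth order $N$ of them (the set $A$) belong to $a$ and the
others (the set $B$) to $b$. We write $r_j$ for the distance of electron $j$
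from its own nucleus, and $|X|^2=\sum_jr_j^2$. The Hamiltonian is $H=H_0+V$,
where $H_0$ describes the isolated monomers. We fix the additive constant in $V$
so that $V=0$ at $X=0$. This affects neither $J$ nor the wave functions. Two
classes of systems are considered.

\emph{Class I: one active electron.} Here $N=1$,
$H_0=-\frac12\nabla^2+v(r_a)$ and $V=v(r_b)-v(R)$. The potential is smooth for
$r>0$, $|v|\le C/r$, and for some $Z>0$
\begin{equation}
 |(d/dr)^m(v+Z/r)|\le C_m r^{-2-m},\qquad r\ge1,\quad m\ge0 .
\end{equation}
The energy $E_0=-\kappa^2/2<0$ is any nondegenerate eigenvalue of $H_0$, not
necessarily the lowest. With $\nu=Z/\kappa$, its normalized eigenfunction obeys
\begin{equation}\label{tail}
 \phi_0=A_0r^{\nu-1}e^{-\kappa r}[1+O(1/r)],\qquad
 \beta\equiv-\frac{(r\phi_0)'}{r\phi_0}=\kappa+O(1/r),
\end{equation}
where $A_0>0$. This class includes local core-potential models of alkali dimer
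cations. For H$_2^+$ we have $\kappa=\nu=1$.

\emph{Class II: all electrons active.} Here $N\ge2$ and $H$ is the Coulomb
Hamiltonian with nuclear charges $\mathcal Z\ge N$. Let $\varepsilon_m$ be the
bottom of the spectrum of $m$ electrons in the field of one nucleus. By
Zhislin's theorem \cite{RS4}, $\varepsilon_N$ and $\varepsilon_{N-1}$ are
isolated eigenvalues. We assume that both are $S$ levels with spin degeneracy
only. We also assume that, for $m+m'=2N-2$ and for $m+m'=2N-1$, the sum
$\varepsilon_m+\varepsilon_{m'}$ is smallest only for the most even division of
the electrons. We set
\[
 E_0=\varepsilon_N+\varepsilon_{N-1},\quad
 \kappa^2/2=\varepsilon_{N-1}-\varepsilon_N,\quad
 Z=\mathcal Z-N+1,\quad \nu=Z/\kappa ,
\]
and take $S_z$ equal to the sum of the two monomer spins. Then $E_0$ is a simple
eigenvalue of $H_0$ on functions antisymmetric within $A$ and within $B$, with
eigenfunction $\phi_0$. The assumptions hold for He$_2^+$, since the ground state
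of helium is a nondegenerate $^1S$ state and $\varepsilon_1=-2$,
$-4<\varepsilon_2\le-11/4$, $\varepsilon_3\ge-9/2$.

As $R\to\infty$, the eigenvalues of $H$ below the ionization threshold converge,
with multiplicities, to those of the separated fragments \cite{Morgan}. In both
classes, therefore, the spectrum of $H$ in a fixed neighborhood of $E_0$
consists of just two eigenvalues, $E_g$ and $E_u$, belonging to $P=1$ and $P=-1$.

Let $\Phi$ be a real approximation to the primitive (localized) function,
antisymmetric within $A$ and within $B$. Let $\Psi=\mathcal A\Phi$ be its signed
sum over all assignments of the electrons to the nuclei, divided by the square
root of their number. Half the difference of the Rayleigh quotients of
$\Psi\pm P\Psi$ is the variational volume formula \cite{GJ15},
\begin{equation}\label{var}
 \Jv[\Phi]=\frac{\|\Psi\|^2\,\la P\Psi|(H-\bar E)\Psi\ra}
 {\|\Psi\|^4-\la\Psi|P\Psi\ra^2},\qquad
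 \bar E=\frac{\la\Psi|H\Psi\ra}{\|\Psi\|^2}.
\end{equation}
For $N=1$ we compare it with the surface formula \cite{Herring},
\begin{equation}
 \Js[\Phi]=\frac{\int_M\Phi\,\partial_z\Phi\,dS}
 {\|\Phi\|^2-2\int_{z>R/2}\Phi^2dV}.
\end{equation}

\section{\label{s3}Finite-order approximations to the primitive function}

The polarization corrections are defined by $\phi^{(0)}=\phi_0$ and
\begin{equation}\label{RS}
 (H_0-E_0)\phi^{(k)}=-V\phi^{(k-1)}+\sum_{i=1}^kE^{(i)}\phi^{(k-i)},
 \qquad \la\phi_0|\phi^{(k)}\ra=0 ,
\end{equation}
where $E^{(k)}=\la\phi_0|V\phi^{(k-1)}\ra$. We write
$\cE_n=E_0+E^{(1)}+\dots+E^{(n)}$. Below, $\theta(x)$ is a fixed smooth step,
rising from 0 for $x\le0$ to 1 for $x\ge1$.

For class I, let $r=r_a$ and define the cumulants $S_k$ by the formal identity
\begin{equation}
 \sum_{k\ge1}\zeta^kS_k=\ln\Big(1+\sum_{k\ge1}\zeta^k\phi^{(k)}/\phi_0\Big).
\end{equation}
Thus $S_1=\phi^{(1)}/\phi_0$, $S_2=\phi^{(2)}/\phi_0-S_1^2/2$, and so on. Our first
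approximation is
\begin{equation}\label{Phin}
 \Phi_n=\theta(R-\ell-r)\,\Phi_n^\circ,\qquad
 \Phi_n^\circ=\phi_0\,e^{S_1+\dots+S_n}.
\end{equation}
If $\phi_0$ has nodes, $\Phi_n^\circ$ is replaced by $\sum_{k\le n}\phi^{(k)}$ in a
fixed ball containing them, and the two forms are joined by a fixed smooth
partition of unity.

\stm{Theorem 1}{Consider a system of class I and fix $n\ge1$. Let
$\ell/\ln R\to\infty$ and $\ell^{\,n+2}/R^2\to0$; for example, $\ell=\ln^2R$. Then,
as $R\to\infty$,
\begin{align}
 \Jv[\Phi_n]/J&=1-c_nR^{-2n}+o(R^{-2n}),\label{T1a}\\
 \Js[\Phi_n]/J&=1-b_nR^{-n}+o(R^{-n}).\label{T1b}
\end{align}
The constants are strictly positive and are given by
\begin{gather}
 c_n=\alpha_n^2I_{n+1},\qquad
 b_n=2\alpha_n\int_0^{1/2}\Big(\frac t{1-t}\Big)^{n+1}dt,\\
 \alpha_n=\frac1{n+1}\binom{2n}{n}\frac{\nu^{n+1}}{(2\kappa)^n},\qquad
 I_m=\frac12-m+m^2\sum_{k>m}\frac1{k^2}.\label{alpha}
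\end{gather}}

A many-electron wave function has nodal surfaces, so for class II we use an
approximation that is linear in the $\phi^{(k)}$. Let
\begin{equation}\label{tau}
 \tau=\nu\Big(\ln\frac{R+r_b+r_a}{R+r_b-r_a}-\frac{r_a}R\Big),\qquad
 T=\sum_{i\in A}\tau(\mathbf r_i).
\end{equation}
The factor $e^\tau$ is the Holstein-Herring one, and
$\kappa\,\partial\tau/\partial r_a=Z(1/r_b-1/R)$ along rays from $a$. We truncate
the series for $e^{-\zeta T}\sum_k\zeta^k\phi^{(k)}$ and then restore the
exponential:
\begin{equation}\label{Phit}
 w_k=\sum_{i=0}^k\frac{(-T)^i}{i!}\,\phi^{(k-i)},\qquad
 \tilde\Phi_n=\prod_j\theta\Big(13-\frac{20r_j}R\Big)\;e^T\sum_{k=0}^nw_k .
\end{equation}
The cutoff equals 1 when all $r_j\le0.6R$ and vanishes when some $r_j\ge0.65R$.

\stm{Theorem 2}{For each system of class I or II there is a number $q_0$ such
that, for every fixed $n\ge q_0$,
\begin{equation}\label{T2}
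 \Jv[\tilde\Phi_n]=J+O(R^{q_0-n/2}e^{-\kappa R}).
\end{equation}}

\section{\label{s4}Analytical tools}

Throughout, $R$ is large and $C$, $c$ are positive constants independent of $R$.
They may depend on the perturbation order, but the exponents $p$ and $q$ below
do not. The Sobolev norms of orders 1 and 2 are denoted by $\|\cdot\|_1$ and
$\|\cdot\|_2$.

\subsection{Weighted estimates}

The reduced resolvent of $H_0$ at the isolated eigenvalue $E_0$ is bounded from
$\|\cdot\|$ to $\|\cdot\|_2$. It remains so with the weights $(1+|X|)^l$, for any
$l$, and $e^{\delta|X|}$, for small $\delta$ \cite{Combes}. Hardy's inequality gives
$\|Vf\|\le C\|f\|_1$. Since $|V|\le C|X|/R^2$ for $|X|\le R/4$, we also have
$\|Vf\|\le CR^{-2}\|(1+|X|)^2f\|_1$. Induction in Eq.~(\ref{RS}) then yields
\begin{equation}\label{basic}
 \|(1+|X|)^l\phi^{(k)}\|_2\le CR^{-2k},\quad |E^{(k)}|\le CR^{-2k},\quad
 \|e^{\delta|X|}\phi^{(k)}\|_1\le C .
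\end{equation}

To reach the tunneling region we use Agmon's identity \cite{Agmon}. For a bounded
Lipschitz function $G$ and $f=e^Gw$,
\begin{equation}\label{agmon}
 \la f|e^G(H-\cE)w\ra=\la f|(H-\cE-\tfrac12|\nabla G|^2)f\ra ,
\end{equation}
and likewise for $H_0$. For $R/2\le r_*\le R$ let
\begin{equation}
 F_{r_*}(r)=\kappa\min(r,r_*)-p\ln[1+\min(r,r_*)] .
\end{equation}
Given $C_0$, we can fix $p$ and then $r_0$ so large that
\begin{equation}\label{pos}
 \tfrac12(\kappa^2-F_{r_*}'^{\,2})-\frac{C_0}r-\frac{C_0}R
 \ge\frac1R+\frac{\kappa^2}4\,1_{r>r_*}\qquad(r\ge r_0).
\end{equation}
The constant $C_0$ needed below depends only on the atom. As in Ref.~\cite{HO},
we single out one electron and bound the energy of the others from below.

\stm{Lemma 1}{Let $r_<$ be the distance of a given electron $j$ from the nearer
nucleus, $G=F_{R/2}(r_<)$, and $|\cE-E_0|\le1/R$. For antisymmetric $w$,
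\[
 \|e^Gw\|+\|e^G\nabla_jw\|\le CR\,\big(\|e^G(H-\cE)w\|+\|w\|\big).
\]}

\emph{Proof.} The energy of the other $2N-2$ electrons is at least
$E_0+\kappa^2/2-C/R$. For $N=1$ this is trivial. For $N\ge2$, assign each electron
to one nucleus by a partition of unity with transition width $R/3$, at the cost
$O(R^{-2})$. Drop the repulsion between the two groups and bound the attraction
to the far nucleus by $C/R$. What remains is at least
$2\varepsilon_{N-1}=E_0+\kappa^2/2$.

Dropping also the repulsion felt by electron $j$, we obtain
\[
 H-\cE\ge-\tfrac12\nabla_j^2+\tfrac12\kappa^2-C_0/r_<-C_0/R .
\]
Insert this in Eq.~(\ref{agmon}). For $r_<\ge r_0$ use Eq.~(\ref{pos}). For
$r_<\le r_0$ the weight is bounded, and Hardy's inequality absorbs the Coulomb
singularity. Hence
$\frac14\|\nabla_jf\|^2+R^{-1}\|f\|^2\le\|f\|\,\|e^G(H-\cE)w\|+C\|w\|^2$,
which implies the claim.

\medskip
For $H_0$ we need a finer statement. Fix an electron $j$. Let $y$ stand for the
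other electrons, $|y|=\max_{i\ne j}r_i$, and let $H'$ be their part of $H_0$. For
$j\in A$ let $\Pi$ project on the ground level of $H'$, whose energy is
$2\varepsilon_{N-1}$. For $j\in B$ set $\Pi=0$; in this case
$H'\ge\varepsilon_N+\varepsilon_{N-2}>2\varepsilon_{N-1}$. For $N=1$ set $\Pi=1$,
$H'=0$ and $|y|=0$. In all cases the spectral gap and Hardy's inequality give
\begin{equation}\label{gap}
 H'-E_0-\kappa^2/2\ge c\,(1-\Pi)(1-\nabla_y^2)(1-\Pi).
\end{equation}
Define the norm
\begin{equation}
 [f]^2=\|\nabla_jf\|^2+\|(1-\Pi)f\|^2+\|\nabla_y(1-\Pi)f\|^2
 +\|1_{r_j>r_*}f\|^2+R^{-1}\|f\|^2 ,
\end{equation}
so that $\|f\|_1\le CR^{1/2}[f]$. Let
$\gamma=\delta'\min\{(|y|-R/20)_+,R\}$, where $\delta'\ge0$ is small.

\stm{Lemma 2}{For $G=F_{r_*}(r_j)+\gamma$ and $w$ antisymmetric within $A$ and
within $B$,
\[
 [e^Gw]\le CR^{1/2}\|e^G(H_0-E_0)w\|+C\|e^\gamma w\| .
\]}

\emph{Proof.} Repeat the preceding argument with Eq.~(\ref{gap}). The only new
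term is $\frac12\||\nabla\gamma|f\|^2\le\frac12\delta'^2\|1_{|y|>R/20}f\|^2$. The
ground states of $H'$ decay exponentially, so
$\|1_{|y|>R/20}f\|\le\|(1-\Pi)f\|+e^{-cR}\|f\|$, and the new term is absorbed for
small $\delta'$. We obtain
$c[f]^2\le\|f\|\,\|e^G(H_0-E_0)w\|+C\|e^\gamma w\|^2$, and it remains to use
$\|f\|\le R^{1/2}[f]$.

\medskip
Applying Lemma~2 to Eq.~(\ref{RS}) with a fixed $0<\delta'\le\delta$, and using
Eq.~(\ref{basic}), we find by induction the crude bound
\begin{equation}\label{crude}
 \|e^{F_R(r_j)+\gamma}\phi^{(k)}\|_1\le CR^{k+1}.
\end{equation}

\subsection{Comparison with the exact splitting}

The next lemma follows the usual strategy for double wells
\cite{Harrell,Helffer}. It loses a power of $R$, but that power does not depend
on the accuracy of the trial function.

\stm{Lemma 3}{Let $\|\Phi-\phi_0\|\to0$, $\cE=E_0+O(R^{-2})$ and
$(H-\cE)\Phi=\rho'+\rho''$. Suppose that, for some $q\ge0$, $\sigma\ge2$ and all $j$,
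\[
 \|e^{\kappa r_j}\Phi\|\le CR^q,\qquad \|e^{\kappa r_j}\rho'\|\le CR^{-\sigma},
 \qquad \|\rho''\|\le Ce^{-0.55\kappa R}.
\]
Then $\Jv[\Phi]$ and $\la P\Psi|(H-\cE)\Psi\ra/\|\Psi\|^2$ both equal
$J+O(R^{2p+2q+2-\sigma}e^{-\kappa R})$. For $N=1$ the same holds for $\Js[\Phi]$.}

\emph{Proof.} Put $\rho=(H-\cE)\Psi$. If an electron belongs to $a$ in a function
$f$ and to $b$ in a function $f'$, then $r_a+r_b\ge R$ gives
$\int|ff'|\le e^{-\kappa R}\|e^{\kappa r_a}f\|\,\|e^{\kappa r_b}f'\|$. Such an
electron exists for any two different terms of $\Psi$, and for any term of $\Psi$
paired with any term of $P\Psi$. Hence
\begin{equation}\label{ovl}
 \|\Psi\|\to1,\quad \la\Psi|P\Psi\ra=O(R^{2q}e^{-\kappa R}),\quad
 \textstyle\int|P\Psi\,\mathcal A\rho'|=O(R^{q-\sigma}e^{-\kappa R}).
\end{equation}

Let $\chi(z)$ be a smooth step falling from 1 to 0 within $|z-R/2|\le1$, with
$\chi(z)+\chi(R-z)=1$. Summing over the sets $I$ of at least $N$ electrons, define
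\[
 \Theta=\sum_{|I|\ge N}\ \prod_{i\in I}\chi(z_i)\prod_{i\notin I}[1-\chi(z_i)] .
\]
Reflection turns $\Theta$ into $1-\Theta$. Where $\Theta\ne0$, at least $N$
electrons have $z\le R/2+1$, whereas each term of $P\Psi$ assigns only $N-1$
electrons to $a$. Therefore
$\|\Theta P\Psi\|=\|(1-\Theta)\Psi\|=O(R^qe^{-\kappa R/2})$. Green's formula reads
\[
 \cF(f,f')\equiv\la f|\Theta Hf'\ra-\la Hf|\Theta f'\ra
 =\tfrac12\sum_j\int\nabla_j\Theta\cdot(f\nabla_jf'-f'\nabla_jf).
\]
Splitting $1=\Theta+(1-\Theta)$ and reflecting the second part, we get
\begin{equation}\label{green}
 \la P\Psi|(H-\cE)\Psi\ra=\cF(\Psi,P\Psi)+2\la P\Psi|\Theta\rho\ra .
\end{equation}
By the bounds above, the last term is $O(R^{q-\sigma}e^{-\kappa R})$.

Let $\psi_\pm$ be the projections of $\Psi_\pm=\Psi\pm P\Psi$ on the exact
eigenfunctions, with energies $E_+=E_g$ and $E_-=E_u$. Since
$\|\rho\|=O(R^{-\sigma})$, the spectral theorem shows that $E_\pm-\cE$ and
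$\|\Psi_\pm-\psi_\pm\|$ are $O(R^{-\sigma})$. The weight of Lemma~1 satisfies
$G\le\kappa\min(r_j,R/2)$, so $\|e^G\rho\|=O(R^{-\sigma})$. Moreover,
\[
 (H-E_\pm)(\Psi_\pm-\psi_\pm)=\rho\pm P\rho+(\cE-E_\pm)\Psi_\pm .
\]
The weighted norms in Lemma~1 are thus $O(R^{1+q-\sigma})$ for
$\Psi_\pm-\psi_\pm$, and $O(R)$ for $\Psi_\pm$ and $\psi_\pm$. On the support of
$\nabla_j\Theta$ we have $e^{-G}\le CR^pe^{-\kappa R/2}$. Consequently
$\cF(\psi_-,\psi_+)=O(R^{2p+2}e^{-\kappa R})$ and
\[
 \cF(\psi_-,\psi_+)=2\cF(\Psi,P\Psi)+O(R^{2p+q+2-\sigma}e^{-\kappa R}).
\]
On the other hand $\cF(\psi_-,\psi_+)=2J\la\psi_-|\Theta\psi_+\ra$ exactly, and
$\la\psi_-|\Theta\psi_+\ra=\|\Psi\|^2+O(R^{-\sigma})$. With Eq.~(\ref{green}) this
proves the claim for $\la P\Psi|(H-\cE)\Psi\ra$.

The claim for $\Jv$ follows from Eq.~(\ref{ovl}) and
$\bar E-\cE=O(R^{-\sigma})$. For $N=1$, Eq.~(\ref{green}) and the bound on its
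last term also hold when $\Theta$ is the indicator of $z<R/2$. Then
$\cF(\Phi,P\Phi)=\int_M\Phi\,\partial_z\Phi\,dS$, which gives the claim for $\Js$.

\section{\label{s5}Proofs and discussion}

\subsection{Size of the cumulants}

Consider class I. With $\Delta_S$ the Laplacian on the unit sphere, let
\[
 \cL=\phi_0^{-1}(H_0-E_0)\phi_0
 =-\tfrac12\partial_r^2+\beta\partial_r-\tfrac12r^{-2}\Delta_S .
\]
Equation~(\ref{RS}) is equivalent to
\begin{equation}\label{cum}
 \cL S_1=E^{(1)}-V,\qquad
 \cL S_k=E^{(k)}+\tfrac12\sum_{i=1}^{k-1}\nabla S_i\cdot\nabla S_{k-i}
 \quad(k\ge2).
\end{equation}
It follows that, outside a fixed ball,
\begin{equation}\label{res}
 (H-\cE_n)\Phi_n^\circ=-Q_n\Phi_n^\circ,\qquad
 Q_n=\tfrac12\sum_{i,k\le n,\ i+k>n}\nabla S_i\cdot\nabla S_k .
\end{equation}

Fix a large order $\bar n>n$. Enlarge $r_0$ so that it lies beyond that ball and
so that $|\beta-\kappa|\le\kappa/4$ and $\bar n/r\le\kappa/4$ for $r\ge r_0$. Put
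\[
 d=R-r,\qquad g=\frac r{Rd}\le\frac1d,\qquad \omega_{km}=g^k(R/d)^m .
\]
For $k+m\ge2$, the inequality
$\int_0^r(R-r')^{-k-m}dr'\le r/(Rd^{k+m-1})$ gives
\begin{equation}\label{int}
 \int_{r_0}^r\omega_{km}\,dr'\le\frac{rd}R\,\omega_{km}.
\end{equation}
Let $\Lambda^m$ denote any product of $m$ generators of rotations about $a$.

\stm{Lemma 4}{For $k\le\bar n$, $m\ge0$ and $0<\epsilon\le1$,
\[
 |\nabla\Lambda^mS_k|\le C\omega_{km}\qquad\text{for}\quad
 r_0\le r\le R-\epsilon\ell .
\]}

\emph{Proof.} Interior elliptic regularity, applied to Eq.~(\ref{RS}) on unit
balls, gives two preliminary bounds. By Eq.~(\ref{basic}), $S_k$ and its
derivatives are $O(R^{-2k})$ at $r=r_0$. By Eqs.~(\ref{crude}) and~(\ref{tail}),
each of them is bounded by a power of $R$ for $r_0\le r\le R-2$.

We use induction on $k$. On $r_0\le r\le R-\epsilon\ell/3$ we have
\begin{equation}\label{src}
 |\Lambda^m\cL S_k|\le C\omega_{km}.
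\end{equation}
For $k=1$ this follows by differentiating $V$ and using $r_b\ge d$. For $k\ge2$
it follows from Eq.~(\ref{cum}), the Leibniz rule, and the induction hypothesis
with $\epsilon/3$. Note that $\Lambda$ commutes with $\cL$ and that
$|E^{(k)}|\le Cg^k$.

Write $u=\Lambda^mS_k$ and $\omega=\omega_{km}$. In this shell
$0\le\omega'/\omega\le\kappa/2$, so that
$\cL\int_{r_0}^r\omega\ge\kappa\omega/2$. Also $\cL e^{\kappa r}\ge0$. The maximum
principle and the preliminary bounds give
\[
 |u|\le CR^{-2k}+C\int_{r_0}^r\omega\,dr'+R^{C}e^{-\kappa(d-\epsilon\ell/3)} .
\]
For $r\le r_1\equiv R-2\epsilon\ell/3$ the last term is smaller than any power of
$1/R$, because $\ell/\ln R\to\infty$. By Eq.~(\ref{int}),
\begin{equation}\label{ang}
 |\Lambda^mS_k|\le Cr\,\omega_{k,m-1}\qquad(m\ge1,\ r\le r_1).
\end{equation}
With $m+1$ in place of $m$, this bounds the tangential gradient of $u$. With
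$m+2$, it gives $r^{-2}|\Delta_Su|\le C\omega R/(rd)=C\omega\,(1/r+1/d)$.

For the radial derivative we integrate the definition of $\cL$ along a ray. With
$\mu=(r\phi_0)^2$,
\begin{equation}\label{rad}
 \partial_ru(r)=2\int_r^{r_1}\frac{\mu(r')}{\mu(r)}
 \Big(\cL u+\frac{\Delta_Su}{2r'^2}\Big)dr'
 +\frac{\mu(r_1)}{\mu(r)}\,\partial_ru(r_1).
\end{equation}
Since $\mu'/\mu=-2\beta\le-3\kappa/2$, the integral is $O(\omega)$. For
$r\le R-\epsilon\ell$ the last term is again negligible. This completes the
induction.

\medskip
We need three consequences, valid for $r_0\le r\le R-\ell$. First, by
Eq.~(\ref{int}),
\begin{equation}\label{Sk}
 |S_k|\le C\frac{rd}Rg^k\le Cd^{1-k}\quad(k\ge2),\qquad |Q_k|\le Cg^{k+1}.
\end{equation}

Second, apply Eq.~(\ref{rad}) to $S_1$. We have $\cL S_1\le Z/d+C/d^2+C/R$ and
$r^{-2}|\Delta_SS_1|\le C/d^2$. Using $\beta=\kappa+O(1/r)$ and
$(R-r')^{-1}\le d^{-1}+(1+r'-r)^2d^{-2}$, we obtain
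$\partial_rS_1\le\nu/d+C/d^2+C/R$. Hence $S_1\le\nu\ln(R/d)+C$, and
\begin{equation}\label{up}
 0<\Phi_k^\circ\le Cr^{\nu-1}(R/d)^\nu e^{-\kappa r}\qquad(k\le\bar n).
\end{equation}

Third, consider the point $r=tR$ of the internuclear axis, $0<t<1$, and let
$\lambda(t)=t/(1-t)$. Locally uniformly in $t$,
\begin{equation}\label{lim}
 R^k\cL S_k\to\kappa\alpha_{k-1}\lambda^k,\quad
 R^k\partial_rS_k\to\alpha_{k-1}\lambda^k,\quad
 R^{k-1}S_k\to\alpha_{k-1}\int_0^t\lambda^kdt' .
\end{equation}
Indeed, the first limit holds for $k=1$ with $\alpha_0=\nu$. The first limit
implies the second, because the kernel in Eq.~(\ref{rad}) tends to
$2e^{-2\kappa(r'-r)}$ and the $\Delta_S$ term is $O(R^{-k-1})$. The third follows
by integration, with Lemma~4 as the majorant. On the axis the gradients are
axial by symmetry. Equation~(\ref{cum}) therefore gives the first limit in the
next order, with $2\kappa\alpha_k=\sum_{i=0}^{k-1}\alpha_i\alpha_{k-1-i}$. This is
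the Catalan recurrence, solved by Eq.~(\ref{alpha}).

By Eqs.~(\ref{src}) and~(\ref{ang}), the first and third limits are unchanged at
an angle $o(1)$ from the axis. Since $Q_n=\cL S_{n+1}+O(g^{n+2})$, we also have
there
\begin{equation}\label{limQ}
 R^{n+1}Q_n\to\kappa\alpha_n\lambda^{n+1}.
\end{equation}

\subsection{Errors of the volume and surface integral formulas}

We now prove Theorem~1 by comparing $\Phi_n$ with $\Phi_{\bar n}$, both taken
with the same $\ell$. On a fixed ball, $\Phi_k$ differs from
$\sum_{i\le k}\phi^{(i)}$ by $O(R^{-2k-2})$ in the norm $\|\cdot\|_2$. This follows
from Eq.~(\ref{basic}), since in three dimensions that Sobolev space is an
algebra. Together with Eqs.~(\ref{res}), (\ref{Sk}) and~(\ref{up}), it gives
$\|\Phi_k-\phi_0\|\to0$ and
\begin{equation}\label{norms}
 \|\Phi_{\bar n}-\Phi_n\|+\|(H-\cE_{\bar n})\Phi_n\|=O(R^{-2n-2}).
\end{equation}
The same bounds show that $\Phi_{\bar n}$ satisfies Lemma~3 with $q=2\nu+1$ and
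$\sigma=\bar n+1-q$, if $\rho'$ is the part of the residual in $r\le0.6R$. Define
\[
 K=2\pi A_0^2R^{2\nu-1}e^{-\kappa R-\nu},\qquad
 W(f,f')=\la Pf|(H-\cE_{\bar n})f'\ra .
\]
We choose $\bar n$ so large that the error in Lemma~3 is $o(KR^{-2n})$. Then
\begin{equation}\label{ref}
 W(\Phi_{\bar n},\Phi_{\bar n})=J\|\Phi_{\bar n}\|^2+o(KR^{-2n}),\qquad
 \Js[\Phi_{\bar n}]=J+o(KR^{-2n}).
\end{equation}

All exchange integrals are confined to $r_a,r_b\le R-\ell$, where also
$r_a,r_b\ge\ell$. Use the coordinates $r=r_a=tR$ and $s=r_a+r_b-R\ge0$, in which
$dV=2\pi R^{-1}r_ar_b\,dr\,ds$. Since $r_b=(R-r_a)+s$ and $r_a=(R-r_b)+s$, we have
\begin{equation}\label{gg}
 g(r_a)\,g(r_b)\le(1+s)^2/R^2 ,
\end{equation}
and Eq.~(\ref{up}) gives, for $k,k'\le\bar n$,
\begin{equation}\label{meas}
 \Phi_k^\circ\,P\Phi_{k'}^\circ\,dV\le CK(1+s)^{2\nu}e^{-\kappa s}\,dr\,ds .
\end{equation}
At fixed $t$ and $s$ the angle from the axis is $O(R^{-1/2})$. By
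Eq.~(\ref{lim}), $e^{S_1}\to(1-t)^{-\nu}e^{-\nu t}$ and the higher $S_k$ tend to
zero. The left side of Eq.~(\ref{meas}) is therefore asymptotic to
$Ke^{-\kappa s}dr\,ds$.

On $M$, where $dS=\pi r\,ds$, we find in the same way that
$(\Phi_k^\circ)^2dS$ is asymptotic to $Ke^{-\kappa s}ds$, with the analogous
majorant. There $\partial_z\ln\Phi_k^\circ$ is bounded and tends to $-\kappa$.
Equation~(\ref{ref}) thus gives $J=-K[1+o(1)]$, the familiar leading term
\cite{Firsov,Bardsley}.

\emph{Surface formula.} Let $U=S_{n+1}+\dots+S_{\bar n}$. Apart from the cutoff
region, whose contribution is exponentially small relative to $K$,
\[
 \Phi_{\bar n}\partial_z\Phi_{\bar n}-\Phi_n\partial_z\Phi_n
 =(e^{2U}-1)\Phi_n\partial_z\Phi_n+e^{2U}\Phi_n^2\,\partial_zU .
\]
On $M$, Eq.~(\ref{gg}) gives $g\le(1+s)/R$. Hence
$|U|\le C(1+s)^{n+1}R^{-n}$ and $|\partial_zU|\le C(1+s)^{n+1}R^{-n-1}$. By
Eq.~(\ref{lim}), $2R^nU\to b_n$. Dominated convergence, with Eqs.~(\ref{norms})
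and~(\ref{ref}), proves Eq.~(\ref{T1b}).

\emph{Volume formula.} Put $D=\Phi_{\bar n}-\Phi_n$. The form $W$ is symmetric, so
\begin{equation}\label{split}
 W(\Phi_n,\Phi_n)=W(\Phi_{\bar n},\Phi_{\bar n})-W(D,\Phi_n)-W(D,\Phi_{\bar n}).
\end{equation}
By Eq.~(\ref{Sk}), $|PD|\le Cr_b\,g(r_b)^{n+1}P\Phi_n^\circ$. For $k=n$ and
$k=\bar n$,
\[
 (H-\cE_{\bar n})\Phi_k=-Q_k\Phi_k+(\cE_k-\cE_{\bar n})\Phi_k
 +[H,\theta]\Phi_k^\circ .
\]
The last two terms of Eq.~(\ref{split}) therefore contain four kinds of
contributions.

(i) The term $\int PD\,Q_n\Phi_n\,dV$ enters with a plus sign. By
Eq.~(\ref{gg}),
\[
 r_b\,[g(r_a)g(r_b)]^{n+1}\le(1+s)^{2n+2}R^{-2n-1}.
\]
With Eq.~(\ref{meas}) and $dr=R\,dt$, dominated convergence applies. Reflection
replaces $t$ by $1-t$, so Eqs.~(\ref{lim}) and~(\ref{limQ}) give
\begin{equation}\label{main}
 \frac{R^{2n}}K\int PD\,Q_n\Phi_n\,dV\to
 \alpha_n^2\int_0^1\lambda(t)^{n+1}\int_0^{1-t}\lambda(t')^{n+1}dt'\,dt .
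\end{equation}

(ii) The term with $Q_{\bar n}$ has the same majorant, with an additional factor
$g\le1/\ell$. It is $o(KR^{-2n})$.

(iii) The energy difference is $O(R^{-2n-2})$, and Eq.~(\ref{meas}) integrates to
$O(KR)$. This term is $O(KR^{-2n-1})$.

(iv) The commutator is bounded by $C\Phi_k^\circ$ and is supported in
$\ell\le d\le\ell+1$. There $r_b\le\ell+1+s$ and, by Eq.~(\ref{gg}),
$g(r_b)\le C\ell(1+s)^2/R^2$. This term is
$O(K\ell^{\,n+2}R^{-2n-2})=o(KR^{-2n})$.

It remains to evaluate the double integral in Eq.~(\ref{main}), which is clearly
positive. Put $m=n+1$, $u=\lambda(t)$ and $\lambda(t)\lambda(t')=e^{-x}$. The domain
becomes $u>0$, $x>0$, and
\[
 e^{-x}\int_0^\infty\frac{u\,du}{(1+u)^2(u+e^{-x})^2}
 =\frac{d^2}{dx^2}\,\frac x{e^x-1}.
\]
Multiplying by $e^{-mx}$ and integrating twice by parts gives
$\frac12-m+m^2\sum_{k>m}k^{-2}=I_m$. We have shown that
\[
 W(\Phi_n,\Phi_n)=J\|\Phi_{\bar n}\|^2+c_nKR^{-2n}+o(KR^{-2n}).
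\]
By Eq.~(\ref{norms}) and the estimate in (iii), replacing $\cE_{\bar n}$ by
$\bar E$ and $\|\Phi_{\bar n}\|$ by $\|\Phi_n\|$ costs only $O(KR^{-2n-1})$. Since
$J=-K[1+o(1)]$, Eq.~(\ref{T1a}) follows and Theorem~1 is proved.

Equation~(\ref{main}) shows why the order doubles. The error of the volume
formula is the product of the residual at a point and the error of the function
at the mirror point. The surface formula is linear in the error of the function.

\subsection{Many-electron ions}

We turn to Theorem~2. The values of $\tau$ for $r>0.65R$ do not affect
$\tilde\Phi_n$, so we may switch $\tau$ off smoothly between $0.8R$ and $0.9R$.
Before this modification, $\tau$ is $r/R$ times a function of $\mathbf r/R$ that is
smooth in the open unit ball and vanishes at the origin. Hence
\begin{equation}\label{taub}
 |\tau|\le C\frac{\min(r,R)^2}{R^2},\quad
 |\nabla\tau|\le C\frac{\min(r,R)}{R^2},\quad |\nabla^2\tau|\le\frac C{R^2}.
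\end{equation}
In particular $\|w_k\|\le CR^{-2k}$, and Eq.~(\ref{crude}) holds for $w_k$. We have
$e^{-\zeta T}(H_0+\zeta V)e^{\zeta T}=H_0+\zeta Y_1+\zeta^2Y_2$, where
\[
 Y_1=V-\nabla T\cdot\nabla-\tfrac12\nabla^2T,\qquad
 Y_2=-\tfrac12|\nabla T|^2=O(R^{-2}).
\]
Therefore, with $w_{-1}=0$,
\begin{equation}\label{wk}
 (H_0-E_0)w_k=-Y_1w_{k-1}-Y_2w_{k-2}+\sum_{i=1}^kE^{(i)}w_{k-i}.
\end{equation}

Fix an electron $j$, take $r_*=0.7R$ and $G=F_{r_*}(r_j)$, and let
$a_k=[e^Gw_k]$. We shall show that
\begin{equation}\label{Y1}
 \|e^GY_1w_k\|\le CR^{-1}a_k+O(e^{-cR}).
\end{equation}
Outside the region $r_j\le3R/4$, $|y|\le R/10$, the weight $e^G$ is exponentially
smaller than the weight in Eq.~(\ref{crude}). By that equation and Hardy's
inequality, this part contributes $O(e^{-cR})$.

Inside the region, particles of different monomers are at least $0.15R$ apart.
Thus $V=V_j+O(|y|/R^2)$, where $V_j=O(1/R)$ is the value of $V$ when all
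electrons except $j$ sit on their nuclei. With $f=e^Gw_k$,
\[
 e^GY_1w_k=(V+\nabla T\cdot\nabla G-\tfrac12\nabla^2T)f-\nabla T\cdot\nabla f .
\]
For $j\in A$ we have $V_j=-\kappa\,\partial_r\tau(\mathbf r_j)+O(R^{-2})$. If also
$r_j<r_*$, then $\nabla T\cdot\nabla G=[\kappa-p/(1+r_j)]\,\partial_r\tau$. The terms
of order $1/R$ cancel, and Eq.~(\ref{taub}) gives
$V_j+\nabla T\cdot\nabla G=O(R^{-2})$. In the remaining cases, $r_j>r_*$ or
$j\in B$, this sum is $O(1/R)$. Altogether,
\[
 |e^GY_1w_k|\le\frac{C(1+|y|)}{R^2}\big(|f|+|\nabla_yf|\big)
 +\frac CR|\nabla_jf|+\frac CR\,1_{\{r_j>r_*\ {\rm or}\ j\in B\}}|f| .
\]
The last two terms have norm at most $CR^{-1}[f]$; recall that $\Pi=0$ for
$j\in B$. In the first term write $f=\Pi f+(1-\Pi)f$. The ground states of $H'$
and their gradients decay exponentially, so $\Pi f$ contributes at most
$CR^{-2}\|f\|\le CR^{-3/2}[f]$. Since $1+|y|\le R$, the rest contributes at most
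$CR^{-1}[f]$. This proves Eq.~(\ref{Y1}).

Apply Lemma~2 with $\gamma=0$ to Eq.~(\ref{wk}). We obtain $a_0\le C$ and
\[
 a_k\le C\Big(R^{-1/2}a_{k-1}+R^{-1}a_{k-2}+\sum_{i=1}^kR^{1-2i}a_{k-i}
 +R^{-2k}\Big).
\]
By induction,
\begin{equation}\label{ak}
 a_k\le CR^{-k/2}.
\end{equation}
Each order thus gains a factor $R^{-1/2}$ in a norm that resolves the tunneling
region. Summing Eq.~(\ref{wk}) gives
\[
 (H-\cE_n)\,e^T\sum_{k\le n}w_k=e^T\Big(Y_1w_n+Y_2(w_{n-1}+w_n)
 -\!\!\sum_{i,k\le n,\ i+k>n}\!\!E^{(i)}w_k\Big).
\]
By Eqs.~(\ref{Y1}) and~(\ref{ak}), the right side multiplied by $e^G$ has norm
$O(R^{-1-n/2})$, for every choice of $j$.

Let $\rho'$ be this right side times the cutoff in Eq.~(\ref{Phit}), and let
$\rho''$ be the term from the commutator of $H$ with the cutoff. On the support
of the cutoff, $e^{\kappa r_j}\le CR^pe^G$. On the support of $\rho''$, some
$r_j\ge0.6R$. Therefore
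\[
 \|e^{\kappa r_j}\tilde\Phi_n\|\le CR^{p+1},\quad
 \|e^{\kappa r_j}\rho'\|\le CR^{p-1-n/2},\quad
 \|\rho''\|\le CR^{p+1}e^{-0.6\kappa R}.
\]
Also $\|\tilde\Phi_n-\phi_0\|\to0$. For $n\ge2p+2$, Lemma~3 applies with $q=p+1$
and $\sigma=n/2+1-p$. It gives Eq.~(\ref{T2}) with $q_0=5p+3$, and Theorem~2 is
proved.

\subsection{The hydrogen molecular ion}

For H$_2^+$, Theorem~1 and Eq.~(\ref{jk}) give
\begin{equation}
 \Jv[\Phi_n]=2Re^{-R-1}\Big[\sum_{k<2n}j_kR^{-k}+(j_{2n}+c_n)R^{-2n}
 +o(R^{-2n})\Big].
\end{equation}
Table~\ref{tab} compares this with the infinite-order result of
Ref.~\cite{GJ14}. Second order gives the same four coefficients, with an error
in $j_4$ about 600 times smaller. Third order gives six.

\begin{table}[h]
\caption{\label{tab}Coefficients of Eq.~(\ref{jk}) obtained from the polarization
corrections.}
\begin{ruledtabular}
\begin{tabular}{lccl}
Formula & Order & Exact coefficients & Error of the next coefficient\\
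\hline
SAPT \cite{GJ14} & $\infty$ & $j_0,\dots,j_3$ & $-67/8=-8.375$\\
$\Jv[\Phi_1]$ & 1 & $j_0,j_1$ & $\pi^2/6-13/8\approx0.0199$\\
$\Jv[\Phi_2]$ & 2 & $j_0,\dots,j_3$ & $3\pi^2/8-59/16\approx0.0136$\\
$\Jv[\Phi_3]$ & 3 & $j_0,\dots,j_5$ & $25\pi^2/24-11825/1152\approx0.0161$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The case $n=1$ permits an independent check. Let $h=1/R$, $\xi=(r_a+r_b)/R$ and
$\eta=(r_a-r_b)/R$. Up to a constant and terms negligible for $r\le R-\ell$, the
first-order function \cite{Dalgarno} gives
\[
 S_1=-hr_a+(1-h)\ln\frac{1+\xi}2-(1+h)\ln\frac{1-\eta}2 ,
\]
which solves $\cL S_1=-V$. Insert it in Eq.~(\ref{green}) with the sharp $\Theta$
and $\rho=-\frac12|\nabla S_1|^2\Phi_1$. Integrating over $\xi$ and setting
$t=(1+\eta)/2$, we find
\[
 \frac{\Jv[\Phi_1]}{2Re^{-R-1}}=-\big(1-\tfrac32h^2\big)
 \bigg[4^h(1-h-2h^2)+h\int_0^{1/2}\frac{(t+h)^2\,dt}{(1-t)^2[t(1-t)]^h}\bigg]
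 +o(h^2).
\]
The integral equals
$\frac32-2\ln2+(2+2\ln2-2\ln^22-\pi^2/6)h+O(h^2)$, so the right side is
\[
 -1-\tfrac12h+\big(\tfrac32+\tfrac16\pi^2\big)h^2+o(h^2).
\]
The values of $j_0$ and $j_1$ are exact, and $\frac32+\pi^2/6=j_2+c_1$, as
predicted. The first term in the square bracket is the surface integral. Alone
it gives $1-2\ln2$ in place of $j_1$, in agreement with $b_1=\frac32-2\ln2$.

\section{\label{s6}Conclusions}

A finite number of polarization corrections determines any prescribed number of
terms in the asymptotics of the exchange splitting. For ions with one active
electron the count is sharp: order $n$ gives $2n$ terms in the variational volume
formula and $n$ terms in the surface formula. The leading errors depend on the
atom only through $\kappa$ and $Z$. The limit of four terms found in
Ref.~\cite{GJ14} is therefore a property of the SAPT formula and not of the
corrections inserted in it.

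For many-electron ions, Theorem~2 reaches every inverse power of $R$ in
$e^{\kappa R}J$ with the full Coulomb Hamiltonian and without a frozen core.
Besides the polarization corrections, it needs only the explicit function $\tau$.
We do not claim that the exponent in Eq.~(\ref{T2}) is optimal. That estimate is
an absolute one, since we have not proved a lower bound on $|J|$ for $N\ge2$.

Both theorems are asymptotic and assume exact polarization corrections. Accuracy
at moderate distances and in finite basis sets has not been tested. Neutral
dimers, in which two electrons tunnel at once, are not covered.

\end{document}
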